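\documentclass[10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Cyclically covering subspaces of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $h_q(n)$ for the maximum codimension of a cyclically covering
subspace of $\F_q^n$. For $r\ge2$, odd $n$ and a prime $\ell\mid n$,
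we prove that $h_2(n)\ge r$ whenever
$\ln\bigl(n/\ord_n(2)\bigr)\ge(2^r\ell)^{130}$.
In particular, for every $r$, a positive proportion of primes $p$
satisfy $h_2(3p)\ge r$. Without any condition on the prime factors
of $n$, a large value of $n/\ord_n(2)$ gives two subspaces of large
codimension whose shifts together cover $\F_2^n$. Both statements
follow from an entropy bound for irreducible linear groups.
For every $q$ and $c$, we also prove that
$h_q(n)=\lfloor\log_q n\rfloor$ at the length $n=(q^d-1)/c$ for
almost all admissible $d$. This answers a question of Li and Yuan
in the negative.
\end{abstract}

\section{Introduction}

Which arithmetic properties of $n$ allow a subspace of large
codimension to meet every orbit of the cyclic shift $\tau$ on
$\F_q^n$? A subspace $U$ with
\[
 \bigcup_{i=0}^{n-1}\tau^iU=\F_q^n
\]
is called \emph{cyclically covering}, and $h_q(n)$ denotes the
maximum codimension of such a subspace. Cameron, Ellis and
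Raynaud~\cite{CER} introduced this function and noted the
\emph{counting bound} $h_q(n)\le\lfloor\log_q n\rfloor$.

The binary case goes back to Isbell's conjecture on fixed-point-free
$2$-elements of transitive groups, which is still open~\cite{Harper}.
In that connection Cameron asked whether $h_2(n)\to\infty$ for odd
$n$; see~\cite{CER}. Aaronson, Groenland and Johnston~\cite{AGJ}
showed that $h_2(p)=2$ if $2$ is a primitive root modulo the prime
$p>3$. A proof that there are infinitely many such primes has
recently been announced~\cite{OpenAI}, so the answer is negative.

In the other direction, large values of $h_q(n)$ have had two main
sources. One is the inequality $h_q(ab)\ge h_q(a)+h_q(b)$
of~\cite{AGJ}, which needs many factors. The other consists of
subfields, spreads and related constructions, at lengths for which
$\ord_n(q)$ is of order $\log n$~\cite{CER,LY,LYLZ}. Wang and
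Shi~\cite{WS} gave a lower bound in terms of support weight
distributions, which are rarely known. To our knowledge, it was not
even known that $h_2$ is unbounded on the integers with at most two
prime factors.

For odd $n>1$, define the \emph{index}
\[
 \iota(n)=\frac{n}{\ord_n(2)}.
\]
The primes in the theorem of~\cite{AGJ} have the least possible
index. It is natural to ask for a converse:
\begin{quote}
\emph{Does a large index by itself force a cyclic covering of large
codimension?}
\end{quote}

Theorem~\ref{thm:index} shows that it does whenever $n$ has a prime
factor $\ell$ that is small compared with the index. It gives
\[
 h_2(n)\ge\tfrac1{130}\log_2\ln\iota(n)-\log_2\ell-1,
\]
with no relation required between $\iota(n)$ and the size of $n$.
For example, if $h_2(n)$ is bounded along a sequence of odd multiples
of $3$, then $\ord_n(2)$ is at least a constant times $n$ along that
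sequence. For all odd $n$, primes included, the theorem gives a
covering by the shifts of \emph{two} subspaces of codimension tending
to infinity with $\iota(n)$. We do not obtain a single subspace at
prime lengths, and we do not settle Isbell's conjecture.

The main step is Theorem~\ref{thm:orbit}, which bounds the probability
that a random subspace misses a long orbit of an irreducible subgroup
of $\GL(d,2)$. The bound must beat $2^{-d}$, and it must do so without
any knowledge of the weights of the associated code. Our proof adapts
the entropy method of Kahn~\cite{Kahn} and of Galvin and
Tetali~\cite{GT} for graph colourings. The vertex neighbourhoods used
there are replaced by a section of the vector space, which is found
by a descent argument.

We then turn to exact values. Li and Yuan~\cite{LY} studied the lengths
\[
 N_{q,k,m}=\frac{q^{km}-1}{q^k-1}.
\]
They showed that a cyclic $\F_q$-linear perfect code over $\F_q^k$ of
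this length requires $\gcd(m,q-1)=1$. Under that condition, and for
$k$ prime or $m$ large, they proved $h_q(N_{q,k,m})=k(m-1)$. Their
Question~2 asks whether $h_q(N_{q,k,m})<k(m-1)$ whenever
$\gcd(m,q-1)>1$. Theorem~\ref{thm:exact} shows that, for every fixed
$c$, the counting bound is attained at $(q^d-1)/c$ for almost all
admissible $d$. Hence $h_q(N_{q,k,m})=k(m-1)$ for almost all $m$,
whatever the value of $\gcd(m,q-1)$. The closest earlier results for
general $c$ are the lower bound of \cite[Theorem~7]{CER} and the exact
value obtained in~\cite{LYLZ} when $c$ is prime to $(q^d-1)/(q-1)$.

The entropy bound and its consequences occupy Section~\ref{sec:index}.
The exact values are obtained in Section~\ref{sec:exact}, and
Section~\ref{sec:conclusion} records what remains open.

\section{Coverings at lengths of large index}\label{sec:index}

In this section $r\ge2$, $Q=2^r$ and $A=\F_2^r$. We write $\log$ for
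the logarithm to base two, $\ln$ for the natural logarithm, and
$\langle X\rangle$ for the $\F_2$-span of $X$.

\begin{theorem}\label{thm:index}
Let $n>1$ be odd.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell$ is a prime divisor of $n$ and
$\ln\iota(n)\ge(\ell Q)^{130}$, then $h_2(n)\ge r$.
\item If $\ln\iota(n)\ge Q^{130}$, then there are two subspaces of
codimension $r$ whose cyclic shifts together cover $\F_2^n$.
\end{enumerate}
\end{theorem}

Let $V$ be an $\F_2$-space of dimension $d$, let $\Gamma\le\GL(V)$ be
irreducible, and let $\Omega$ be a $\Gamma$-orbit of nonzero vectors.
Put $\iota=|\Omega|/d$. Let $\pi(\Omega)$ be the proportion of linear
maps $V\to A$ that vanish at no point of $\Omega$.

\begin{theorem}\label{thm:orbit}
With this notation, the following bounds hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma$ has a central element of odd prime order $\ell$ and
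$\ln\iota\ge(\ell Q)^{130}$, then $\pi(\Omega)<2^{-d}$.
\item If $\ln\iota\ge Q^{130}$, then $\pi(\Omega)\le2^{-(1-Q^{-2})d}$.
\end{enumerate}
\end{theorem}

We use the basic properties of the binary Shannon entropy $H$ and two
standard inequalities~\cite{CT}. Suppose that $X$ takes at most $R$
values, that $S$ is a nonempty set determined by $Y$, and that
$\Pr(X\notin S)\le\beta$. Fano's inequality gives
\begin{equation}\label{eq:fano}
 H(X\mid Y)\le\E\log|S|+2\sqrt\beta+\beta\log R.
\end{equation}
By Pinsker's inequality, a distribution on $2^a$ points with entropy
at least $a-e$ gives every point probability at least $2^{-a}-\sqrt e$.

Three elementary lemmas come first. The proof of the first is the
standard argument with a largest maximizer, as used for instance
in~\cite[Section~3.2]{VZ}. The second plays the role of Shearer's
inequality; compare~\cite{BCDZ}.

\begin{lemma}\label{lem:irreducible}
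Let $f$ be a $\Gamma$-invariant real function on the subspaces of $V$
with $f(0)=0$ and $f(F)+f(F')\le f(F+F')+f(F\cap F')$. Then
$f(F)\le f(V)\dim F/d$ for every subspace $F$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the maximum of $f(F)/\dim F$ over $F\ne0$. If $F$ and
$F'$ attain it, then
\[
 f(F+F')\ge\lambda\bigl(\dim F+\dim F'-\dim(F\cap F')\bigr)
 =\lambda\dim(F+F').
\]
So there is a unique largest subspace attaining $\lambda$. It is
$\Gamma$-invariant and nonzero, hence equal to $V$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $B$ be a finite family of vectors such that, for every $j\ge0$,
each $j$-dimensional subspace contains at most $\kappa j$ members of
$B$. Let $w:B\to\mathbb R$, and let $1\le N\le|B|/\kappa$ be an integer.
Then $B$ has a linearly independent subfamily $I$ with $|I|=N$ and
$\avg_{I}w\le\avg_{B}w$.
\end{lemma}

\begin{proof}
List $B$ as $b_1,b_2,\ldots$ in nondecreasing order of weight, and
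select independent vectors greedily. The span of the first $i-1$
selected vectors contains at most $\kappa(i-1)$ members. For $i\le N$,
the $i$th selected vector therefore exists and has position at most
$\kappa(i-1)+1$. Its weight is at most the mean of the nondecreasing
function $x\mapsto w(b_{\lceil x\rceil})$ on $(\kappa(i-1),\kappa i]$.
Thus $\avg_Iw$ is at most the mean of this function on $(0,\kappa N]$,
which is at most $\avg_Bw$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $j\ge3$ be odd, and let
$\Lambda_1,\ldots,\Lambda_j\subseteq A\setminus\{0\}$ have $Q/2$
elements each. The equation $x_1+\cdots+x_j=0$ has at most
$(Q/2)^{j-1}(1-4Q^{-2})$ solutions with $x_i\in\Lambda_i$.
\end{lemma}

\begin{proof}
Suppose that $|\Lambda_1+\Lambda_i|>Q/2$ for some $i>1$, say $i=2$.
For each choice of $x_3,\ldots,x_{j-1}$, at least one of the $Q^2/4$
pairs $(x_1,x_2)$ gives $x_1+\cdots+x_{j-1}\notin\Lambda_j$. This
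proves the bound.

Otherwise the translation stabilizer $W$ of $\Lambda_1$ contains
$\Lambda_i+\Lambda_i$ for every $i>1$. Then $|W|=Q/2$ and every
$\Lambda_i$ is a coset of $W$. Since $0\notin\Lambda_i$, all these
sets equal $A\setminus W$. As $j$ is odd, there is no solution.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:lists}, we fix
$\eps>0$ and assume that
\begin{equation}\label{eq:standing}
 \eps^{-1}\in\mathbb Z,\qquad \eps^{-1}\ge Q^2,\qquad
 \ln\iota\ge\eps^{-13},\qquad \pi(\Omega)\ge2^{-d}.
\end{equation}
Let $L$ be uniformly distributed on the linear maps $V\to A$ with no
zero on $\Omega$. For $\gamma\in\Gamma$, the map $L\circ\gamma$ has the
same distribution as $L$. Put
\[
 D(F)=r\dim F-H(L|_F),\qquad
 \vartheta=\frac{D(V)}d=-\frac{\log\pi(\Omega)}d\le1.
\]
By submodularity of entropy, Lemma~\ref{lem:irreducible} applies to
$D$. It also applies to $F\mapsto|\Omega\cap F|$. Hence every subspace
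$F$ satisfies
\begin{equation}\label{eq:spread}
 H(L|_F)\ge(r-\vartheta)\dim F\ge(r-1)\dim F,\qquad
 |\Omega\cap F|\le\iota\dim F.
\end{equation}

\begin{definition}
A \emph{section} is a pair $M=(F,F')$ of subspaces with $F<F'$. Put
\[
 B_M=\Omega\cap(F'\setminus F),\quad \rho_M=\dim F'/F,\quad
 \iota_M=\frac{|B_M|}{\rho_M},\quad
 \vartheta_M=\frac{D(F')-D(F)}{\rho_M}\ge0.
\]
We call $\iota_M$ the \emph{density} of $M$. The section is
\emph{balanced} if $\iota_M>0$ and no section $(F,F'')$ with $F''\le F'$
has larger density. In that case put
\[
 \kappa_M=\max_{\emptyset\ne X\subseteq B_M}\frac{|X|}{\dim\langle X\rangle},
 \qquad \Phi_M=\frac{\iota_M}{\kappa_M}.
\]
A balanced section is \emph{expanding} if every subset of $B_M$ of size
at least $\eps|B_M|$ spans a subspace of dimension at least
$(1-\eps)\rho_M$ in $F'/F$.
\end{definition}

Balance gives $\Phi_M\ge1$, and \eqref{eq:spread} gives
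$\kappa_M\le\iota$. Lemma~\ref{lem:greedy} applies to $B_M$ in two
ways: in $V$ with $\kappa=\kappa_M$, and in $F'/F$ with
$\kappa=\iota_M$. The refinement in the next lemma is the principal
partition of matroid theory.

\begin{lemma}\label{lem:split}
If $M=(F,F')$ is balanced and not expanding, then there is a chain
$F=F_0<\cdots<F_u=F'$ with $u\ge2$ such that each $M_i=(F_{i-1},F_i)$
is balanced and $\eps/2\le\iota_{M_i}/\iota_M\le1/\eps$.
\end{lemma}

\begin{proof}
Let $\phi$ be the continuous function on $[0,1]$ with $\phi(0)=0$ and
$\phi(1)=1$ that is linear of slope $\eps/2$ on $[0,1-\eps]$ and linear
on $[1-\eps,1]$. Both slopes lie in $[\eps/2,1/\eps]$. Choose $F^*$
between $F$ and $F'$ to maximize
\[
 \frac{|B_M\cap F^*|}{|B_M|}-\phi\!\left(\frac{\dim F^*/F}{\rho_M}\right).
\]
This expression vanishes at $F$ and $F'$. Its maximum is at least
$\eps/2$, because $M$ is not expanding. Hence $F<F^*<F'$. By
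maximality, every section $(F'',F^*)$ with $F''\ge F$ has density at
least $\eps\iota_M/2$, and every section $(F^*,F'')$ with $F''\le F'$
has density at most $\iota_M/\eps$.

Refine each of $(F,F^*)$ and $(F^*,F')$ from the bottom, at each step
choosing the next subspace so that the new section has maximum density.
Within each of the two parts, the densities are nonincreasing. In the
lower part, the first density is at most $\iota_M$ by balance, and the
last is at least $\eps\iota_M/2$. In the upper part, the first is at
most $\iota_M/\eps$, and the last is at least $\iota_M$ by balance.
All densities are positive, so the new sections are balanced by their
choice.
\end{proof}

\begin{lemma}\label{lem:descent}
There is a balanced section $M$ with $\vartheta_M\le1+\eps$ such that
either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi_M\ge\eps^{-4}$, or
\item $M$ is expanding and $\rho_M\ge\eps^{-2}$.
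\end{enumerate}
\end{lemma}

\begin{proof}
For a balanced section $M$, put
\[
 \Psi(M)=\ln\iota_M+2\eps^{-1}\min(\Phi_M,\eps^{-5})^2-3\eps^{-12}\vartheta_M.
\]
Suppose that $\Phi_M<\eps^{-4}$ and that $M$ is not expanding. Take
the sections $M_i$ of Lemma~\ref{lem:split}, and set
$w_i=\rho_{M_i}/\rho_M$ and $x_i=\iota_{M_i}/\iota_M$. Then
\[
 \sum_iw_i=\sum_iw_ix_i=1,\qquad \sum_iw_i\vartheta_{M_i}=\vartheta_M.
\]
Put $\sigma=\sum_iw_i(x_i-1)^2$. Since $\ln x\ge(x-1)-(x-1)^2/x$ and
$x_i\ge\eps/2$,
\[
 \sum_iw_i\ln\iota_{M_i}\ge\ln\iota_M-2\eps^{-1}\sigma.
\]
Also $\kappa_{M_i}\le\kappa_M$ and $x_i\Phi_M\le\eps^{-5}$, so
$\min(\Phi_{M_i},\eps^{-5})\ge x_i\Phi_M$. Therefore
\[
 \sum_iw_i\min(\Phi_{M_i},\eps^{-5})^2\ge\Phi_M^2(1+\sigma)\ge\Phi_M^2+\sigma.
\]
It follows that $\Psi(M_i)\ge\Psi(M)$ for some $i$. For this $i$ we
have $\rho_{M_i}<\rho_M$ and
$\iota_{M_i}\le\eps^{-1}\Phi_M\kappa_M\le\eps^{-5}\iota$.

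The section $(0,V)$ is balanced by \eqref{eq:spread}, and
$\Psi(0,V)\ge\ln\iota-3\eps^{-12}$. Starting there, repeat the step
above for as long as it applies. We reach a balanced section $M$ that
is expanding or has $\Phi_M\ge\eps^{-4}$, and that satisfies
\[
 \Psi(M)\ge\ln\iota-3\eps^{-12},\qquad \ln\iota_M\le\ln\iota+\eps^{-11}.
\]
The middle term of $\Psi$ is at most $2\eps^{-11}$. Hence
$\vartheta_M\le1+\eps$, and
$\ln\iota_M\ge\ln\iota-4\eps^{-12}\ge\eps^{-12}$.

It remains to bound $\rho_M$ when $\Phi_M<\eps^{-4}$. Let $X$ attain
$\kappa_M$. Since $|X|\le|B_M|=\Phi_M\kappa_M\rho_M$, we have
$\dim\langle X\rangle\le\eps^{-4}\rho_M$. Thus
\[
 \iota_M\le\eps^{-4}\kappa_M\le\eps^{-4}|X|\le\eps^{-4}2^{\eps^{-4}\rho_M}.
\]
Together with $\ln\iota_M\ge\eps^{-12}$, this gives $\rho_M\ge\eps^{-2}$.
\end{proof}

The map $L$ is only required to avoid the single value $0$. We now show
that, given very little information, it avoids half of all values at
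most points of some independent set.

\begin{proposition}\label{prop:lists}
Assume \eqref{eq:standing}. There are a nonempty linearly independent
set $I\subseteq\Omega$, a random variable $\xi$ jointly distributed
with $L$, and sets $\Lambda_g(\xi)\subseteq A\setminus\{0\}$ of size
$Q/2$ for $g\in I$, such that
\[
 H(\xi)\le\eps|I|,\qquad
 \avg_{g\in I}\Pr\bigl(L(g)\notin\Lambda_g(\xi)\bigr)\le2Q^4\eps.
\]
\end{proposition}

\begin{proof}
Take $M=(F,F')$ from Lemma~\ref{lem:descent}, and write $B=B_M$ and
$\rho=\rho_M$. Then
\begin{equation}\label{eq:conditional}
 H\bigl(L|_{F'}\bigm|L|_F\bigr)=(r-\vartheta_M)\rho\ge(r-1-\eps)\rho.
\end{equation}
Put $N=\eps^{-4}\rho$ in case (a) and $N=\rho$ in case (b). In both
cases $N\le|B|/\kappa_M$. By Lemma~\ref{lem:greedy}, it suffices to
construct $\xi$ with $H(\xi)\le\eps N$, and lists $\Lambda_g(\xi)$ for
all $g\in B$ whose failure probability, averaged over $B$, is at most
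$2Q^4\eps$.

\emph{Case (a).}
Put $T=Q\eps^{-2}$. Let $L_1,\ldots,L_T$ agree with $L$ on $F$, and let
$L,L_1,\ldots,L_T$ be independent and identically distributed given
$L|_F$. Define
\[
 \xi=\bigl((L+L_i)|_{F'}\bigr)_{i\le T},\qquad
 \Delta_g=\{0\}\cup\{L(g)+L_i(g):i\le T\}\quad(g\in B).
\]
Each $L+L_i$ vanishes on $F$, so $H(\xi)\le Tr\rho\le\eps N$. The set
$\Delta_g$ is determined by $\xi$. Since $L(g)$ and all $L_i(g)$ are
nonzero, $L(g)\notin\Delta_g$. We show that $\Delta_g$ and its
complement are both large.

Lemma~\ref{lem:greedy} in $F'/F$, with \eqref{eq:conditional}, gives
\[
 \avg_{g\in B}H\bigl(L(g)\bigm|L|_F\bigr)\ge r-1-\eps.
\]
The set $\{L_i(g):i\le T\}$ has at most $|\Delta_g|$ elements. It fails
to contain $L(g)$ with probability at most $Q/T=\eps^2$, because
$x(1-x)^T\le1/T$ on $[0,1]$. Conditioning on $L_1,\ldots,L_T$ as well as
on $L|_F$ does not change the distribution of $L(g)$. So \eqref{eq:fano}
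gives
\begin{equation}\label{eq:delta}
 \avg_{g\in B}\E\log|\Delta_g|\ge r-1-4\eps.
\end{equation}

Next, Lemma~\ref{lem:greedy} in $V$ gives an independent set
$I_1\subseteq B$ of size $N$ on which the mean of $H(L(g)\mid\xi)$ is
at most its mean on $B$. By \eqref{eq:spread},
\[
 \sum_{g\in I_1}H(L(g)\mid\xi)\ge H(L|_{\langle I_1\rangle})-H(\xi)\ge(r-1-\eps)N.
\]
Consequently,
\begin{equation}\label{eq:complement}
 \avg_{g\in B}\E\log(Q-|\Delta_g|)\ge r-1-\eps.
\end{equation}
The quantity $\log|\Delta_g|+\log(Q-|\Delta_g|)$ is at most $2(r-1)$,
and it is at most $2(r-1)-4Q^{-2}$ unless $|\Delta_g|=Q/2$. Adding
\eqref{eq:delta} and \eqref{eq:complement} yields
\[
 \avg_{g\in B}\Pr(|\Delta_g|\ne Q/2)\le\tfrac54Q^2\eps.
\]
Take $\Lambda_g(\xi)=A\setminus\Delta_g$ when $|\Delta_g|=Q/2$, and any
fixed admissible list otherwise.

\emph{Case (b).}
Let $\xi$ be the set of values that $L$ takes at least $\eps|B|$ times
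on $B$. It is nonempty and does not contain $0$. Moreover,
\[
 H(\xi)\le Q\le\eps\rho,\qquad \avg_{g\in B}\Pr(L(g)\notin\xi)\le Q\eps.
\]
We show that $|\xi|\le Q/2$ with high probability. Put $Y=(L|_F,\xi)$
and
\[
 e(y)=r-1+\eps-\rho^{-1}H\bigl(L|_{F'}\bigm|Y=y\bigr).
\]
By \eqref{eq:conditional} and $H(\xi)\le\eps\rho$, we have
$\E\,e(Y)\le3\eps$.

Condition on $Y=y$, and fix $v\in\xi$. Let $\bar L$ be the composite of
$L|_{F'}$ with $A\to A/\langle v\rangle$. The set
\[
 X=\{g\in B:\bar L(g)=0\}=\{g\in B:L(g)=v\}
\]
is determined by $\bar L$ and has at least $\eps|B|$ elements. Two
possible values of $L|_{F'}$ with the same $\bar L$ differ by
$x\mapsto f(x)v$, where $f$ is a linear functional on $F'/F$ that
vanishes on $X$. Since $M$ is expanding, there are at most
$2^{\eps\rho}$ such functionals. Hence
\[
 (r-1)\rho\ge H(\bar L\mid Y=y)\ge(r-1-e(y))\rho,
\]
and in particular $e(y)\ge0$. By Lemma~\ref{lem:greedy} in $F'/F$ and
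concavity of entropy, the value $\bar L(g)$ at an independent uniformly
random $g\in B$ has conditional entropy at least $r-1-e(y)$. Pinsker's
inequality gives
\[
 \avg_{g\in B}\Pr(L(g)=v\mid Y=y)\ge\frac2Q-\sqrt{e(y)}.
\]
Summing over $v\in\xi$, we obtain $|\xi|\bigl(2/Q-\sqrt{e(y)}\bigr)\le1$.
If $|\xi|>Q/2$, then $\sqrt{e(y)}\ge2/Q-2/(Q+2)\ge2Q^{-2}$. Markov's
inequality now shows that $\Pr(|\xi|>Q/2)\le Q^4\eps$. Take
$\Lambda_g(\xi)$ to be an admissible list determined by $\xi$ that
contains $\xi$ whenever $|\xi|\le Q/2$. The mean failure probability is
at most $Q^4\eps+Q\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
\textup{(i)}
Suppose that $\pi(\Omega)\ge2^{-d}$. Apply Proposition~\ref{prop:lists}
with $\eps=(\ell Q)^{-10}$. Let $\zeta$ be central of order $\ell$. By
Schur's lemma, $\mathbb K=\F_2[\zeta]$ is a field, and its degree is
less than $\ell$. The $\ell$ powers of $\zeta$ sum to zero. Let $J$ be
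a minimal set of powers of $\zeta$ with odd size and zero sum, and put
$j=|J|\ge3$. No nonempty proper subset of $J$ has zero sum, since
either that subset or its complement has odd size. So $J$ spans an
$\F_2$-space of dimension $j-1$.

At least half of the points of $I$ have failure probability at most
$4Q^4\eps$. Among them choose a $\mathbb K$-independent set $I'$ with
$|I'|\ge|I|/(2\ell)$. The space
\[
 F=\langle\gamma g:\gamma\in J,\ g\in I'\rangle
\]
has dimension $(j-1)|I'|$. For $\gamma\in J$, choose $\xi_\gamma$ so
that $(L\circ\gamma,\xi_\gamma)$ is distributed as $(L,\xi)$. Put
$Y=(\xi_\gamma)_{\gamma\in J}$, so that $H(Y)\le2\ell^2\eps|I'|$.

For $g\in I'$, the tuple $(L(\gamma g))_{\gamma\in J}$ has zero sum. It
lies in $\prod_\gamma\Lambda_g(\xi_\gamma)$ except with probability at
most $\beta=4\ell Q^4\eps$. By Lemma~\ref{lem:odd} and \eqref{eq:fano},
its entropy given $Y$ is at most
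\[
 (j-1)(r-1)-4Q^{-2}+2\sqrt\beta+\ell r\beta.
\]
On the other hand, \eqref{eq:spread} gives $H(L|_F)\ge(j-1)(r-1)|I'|$.
Therefore
\[
 4Q^{-2}\le2\ell^2\eps+2\sqrt\beta+\ell r\beta.
\]
Each term on the right is at most $Q^{-2}$, a contradiction.

\textup{(ii)}
We may assume that $\pi(\Omega)\ge2^{-d}$. Apply
Proposition~\ref{prop:lists} with $\eps=Q^{-10}$, and put
$\beta=2Q^{-6}$. By \eqref{eq:spread}, \eqref{eq:fano} and concavity of
the square root,
\[
 (r-\vartheta)|I|\le H(\xi)+\sum_{g\in I}H(L(g)\mid\xi)
 \le\bigl(\eps+r-1+2\sqrt\beta+r\beta\bigr)|I|.
\]
Since $\eps+2\sqrt\beta+r\beta\le Q^{-2}$, we get
$\vartheta\ge1-Q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Put $d=\ord_n(2)$ and $V=\F_{2^d}$. Let $\alpha\in V$ have order $n$,
and let $\Gamma=\{\alpha^i\}$ act by multiplication. This group is
abelian and irreducible. It has $(2^d-1)/n$ orbits of nonzero vectors,
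each of size $n$.

In case (i), choose a linear map $V\to A$ uniformly at random. By
Theorem~\ref{thm:orbit}(i), its kernel misses some nonzero orbit with
probability less than $1/n$. It fails to be onto with probability at
most $Q2^{-d}<Q/n$. Since $n>1+2Q$, some subspace of codimension $r$
meets every orbit.

In case (ii), choose two maps independently. By
Theorem~\ref{thm:orbit}(ii), both kernels miss a given orbit with
probability less than $2^{-d}$. The same count gives two subspaces of
codimension $r$ whose union meets every orbit.

The map $\F_2^n\to V$, $x\mapsto\sum_ix_i\alpha^i$, is onto and carries
$\tau$ to multiplication by $\alpha$. The inverse images of these
subspaces have the required properties.
\end{proof}

\begin{corollary}\label{cor:primes}
For every $r\ge2$, the primes $p$ with $h_2(3p)\ge r$ have positive
lower density. For each such prime $p>3$, there is a transitive
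permutation group of degree $2^r\cdot3p$ with no fixed-point-free
element of $2$-power order.
\end{corollary}

\begin{proof}
Fix an integer $m$ with $\ln m\ge(3Q)^{130}$. By Chebotarev's theorem,
a positive proportion of primes $p$ split completely in the splitting
field of $X^m-2$. All but finitely many of them satisfy $m\mid p-1$ and
$\ord_p(2)\mid(p-1)/m$. Then $\ord_{3p}(2)\le2(p-1)/m$, so
$\iota(3p)>m$ and Theorem~\ref{thm:index}(i) applies. As
in~\cite[Section~1]{CER}, the required group is the one induced by
$\F_2^{3p}\rtimes\langle\tau\rangle$ on the cosets of a covering
subspace of codimension $r$.
\end{proof}

\section{Lengths attaining the counting bound}\label{sec:exact}

We return to an arbitrary prime power $q$.

\begin{theorem}\label{thm:exact}
Let $c\ge1$ be prime to $q$. There is $e_0=e_0(q,c)$ with the following
property. If $e\ge e_0$ is prime, and $d$ is a sufficiently large
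multiple of $e$ with $c\mid q^d-1$, then
\[
 h_q(n)=\lfloor\log_q n\rfloor\qquad\text{for }n=\frac{q^d-1}{c}.
\]
In particular, this equality holds for all $d$ with $c\mid q^d-1$
outside a set of density zero.
\end{theorem}

The covering is built in a sum of two fields and is not a direct sum of
subspaces of the two summands. This is how it escapes the eigenvector
obstruction of~\cite{LY}. We need two tools. The first is Pippenger's
matching theorem~\cite{PS}: for all $u$ and $\eta>0$ there are
$\gamma>0$ and $D_0$ such that every $u$-uniform hypergraph with all
degrees in $[(1-\gamma)D,(1+\gamma)D]$, where $D\ge D_0$, and all
codegrees at most $\gamma D$, has a matching that misses at most a
proportion $\eta$ of the vertices. The second is a character sum
argument of the kind used in \cite[Lemma~3.6]{LY}.

\begin{lemma}\label{lem:weil}
Let $E$ be a finite field and $\theta:E^\times\to\cG$ a surjective
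homomorphism. Let $w_1,\ldots,w_b\in E$ be distinct, and let
$t_1,\ldots,t_b\in\cG$. If $\sqrt{|E|}>2b|\cG|^b$, then some $u\in E$
satisfies $u+w_i\ne0$ and $\theta(u+w_i)=t_i$ for every $i$.
\end{lemma}

\begin{proof}
Expand the $b$ conditions in characters of $\cG$, and sum over
$u\notin\{-w_1,\ldots,-w_b\}$. The principal sum is $|E|-b$. Consider a
sum in which exactly $b'\ge1$ characters are nontrivial. They remain
nontrivial after composition with $\theta$. Weil's bound
\cite[Theorem~5.41]{LN} shows that the corresponding sum over all of
$E$ has absolute value at most $(b'-1)\sqrt{|E|}$, and omitting points
changes it by at most $b-b'$. So the number of solutions is at least
$|\cG|^{-b}(|E|-b)-b\sqrt{|E|}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $j$ be the least integer with $q^j>c$. For $d\ge j$ we have
$\lfloor\log_q n\rfloor=d-j$, so it suffices to construct a covering of
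codimension $d-j$.

\emph{The action on two fields.}
Let $e>\max(c,q)$ be prime. Put $K=\F_{q^e}$, $E=\F_{q^d}$ and
$s=(q^e-1)/(q-1)$. Every prime divisor of $s$ is congruent to $1$
modulo $e$, so $s$ is prime to $c(q-1)$. Let $S\le K^\times$ have order
$s$. Each $y\in K^\times$ is uniquely $y=\lambda(y)\bar y$ with
$\lambda(y)\in\F_q^\times$ and $\bar y\in S$.

Let $G\le E^\times$ have order $n$, and put $\psi(z)=z^{(q^d-1)/s}$.
Then $\psi(G)=S$ and $\psi(\F_q^\times)=1$. The group $G$ acts on
$K\oplus E$ by
\[
 g(y,z)=(\psi(g)y,\,gz).
\]
Let $\alpha$ generate $G$. For large $d$, the elements $\psi(\alpha)$
and $\alpha$ have the distinct degrees $e$ and $d$ over $\F_q$. By the
Chinese remainder theorem, the map
\[
 \F_q^n\longrightarrow K\oplus E,\qquad
 x\longmapsto\sum_ix_i\bigl(\psi(\alpha)^i,\alpha^i\bigr),
\]
is onto, and it carries $\tau$ to the action of $\alpha$. It is
therefore enough to find a subspace $U\le K\oplus E$ of dimension $e+j$
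that meets every $G$-orbit.

Put $\cG=(E^\times/G)\times S$, a group of order $cs$. Define
homomorphisms $\theta:E^\times\to\cG$ and $\omega:K^\times\to\cG$ by
\[
 \theta(z)=(zG,\psi(z)),\qquad \omega(y)=(\lambda(y)G,\bar y).
\]
The map $\theta$ is onto, because $\psi(G)=S$. For $y,z\ne0$ put
$\nu(y,z)=\theta(z)\omega(y)^{-1}$. This value is unchanged when
$(y,z)$ is multiplied by a scalar in $\F_q^\times$. We claim that
\begin{equation}\label{eq:invariant}
 \nu(y,z)=\nu(y',z')\quad\Longrightarrow\quad
 g(y,z)\in\F_q^\times(y',z')\ \text{ for some }g\in G.
\end{equation}
Indeed, scale $(y',z')$ so that $y'/y\in S$. Then
$\theta(z'/z)=(G,y'/y)$, and we may take $g=z'/z$.

\emph{The form of the subspace.}
Choose $y_1,\ldots,y_{e-2}\in K$ such that $1,y_1,\ldots,y_{e-2}$ are
linearly independent. Let $u_1,\ldots,u_{e+j-1}$ be linearly
independent elements of $E$, to be specified below. For
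$a\in\F_q^{e+j-1}$, put
\[
 y_a=\sum_{i=1}^{e-2}a_{j+1+i}\,y_i,\qquad z_a=\sum_{i=1}^{e+j-1}a_iu_i.
\]
The space
\[
 U=\{(y_a+b,\,z_a):a\in\F_q^{e+j-1},\ b\in\F_q\}
\]
has dimension $e+j$. Let $\cP$ be the set of nonzero vectors $a$ whose
last nonzero coordinate is $1$. Split it as $\cP_0\cup\cP_1$, where
$\cP_0$ consists of the vectors with $y_a=0$. Then $|\cP_0|>c$ and
\[
 \frac{q|\cP_1|}{|\cG|}=\frac{q^{j+2}(q^{e-2}-1)}{c(q^e-1)}
 \longrightarrow\frac{q^j}{c}\ge1+\frac1c\qquad(e\to\infty).
\]
For $a\in\cP_1$ put $T_a=\{\omega(y_a+b)^{-1}:b\in\F_q\}$. The elements
$y_a+b$ are pairwise nonproportional, so $|T_a|=q$.

\emph{Covering $\cG$ by translates.}
We show that, for $e\ge e_0(q,c)$, there are $t_a\in\cG$ with
\begin{equation}\label{eq:translates}
 \cG=\bigcup_{a\in\cP_1}t_aT_a.
\end{equation}
Take $\cP_2\subseteq\cP_1$ of size $\lfloor|\cG|/q\rfloor$. For large
$e$, at least $|\cG|/(2cq)$ elements of $\cP_1$ lie outside $\cP_2$.
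Consider the $(q+1)$-uniform hypergraph on $\cP_2\sqcup\cG$ with edges
\[
 \{a\}\cup tT_a\qquad(a\in\cP_2,\ t\in\cG).
\]
These edges are distinct, because the stabilizer of $T_a$ has order
dividing both $q$ and $|\cG|$. Every degree lies between $|\cG|-q$ and
$|\cG|$. A pair containing a vertex of $\cP_2$ lies in at most $q$
edges.

An edge through distinct $x,x'\in\cG$ is determined by a triple
$(a,y,y')$ with $y,y'\in y_a+\F_q$ and $\omega(y'/y)=x/x'$. There are
at most $q-1$ choices for $y'/y$, and at most $q-1$ for $y'-y$. These
two values determine $y$, hence $y_a$, which leaves at most $q^{j+1}$
choices for $a$. Thus all codegrees are at most $q^{j+3}$.

By Pippenger's theorem, for $e\ge e_0(q,c)$ some matching misses at
most $|\cG|/(2cq)$ elements of $\cG$. Cover each of them by a translate
of its own set $T_a$ with $a\in\cP_1\setminus\cP_2$, and choose any
remaining $t_a$ arbitrarily. This proves \eqref{eq:translates}. For
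$a\in\cP_0$, choose $t_a\in\cG$ so that their first coordinates exhaust
$E^\times/G$.

\emph{Choosing the basis.}
We require $\theta(z_a)=t_a$ for all $a\in\cP$. Once
$u_1,\ldots,u_{i-1}$ are chosen, the vectors $a$ whose last nonzero
coordinate is the $i$th prescribe $\theta(u_i+w)$ for each of the
$q^{i-1}$ elements $w$ of their span. If $d$ is large in terms of
$q,c,e$, Lemma~\ref{lem:weil} supplies such an element $u_i$. It lies
outside the span, since every $u_i+w$ is nonzero.

Now let $(y,z)\in K\oplus E$ be nonzero. If $y,z\ne0$, then
\eqref{eq:translates} gives $\nu(y,z)=\nu(y_a+b,z_a)$ for some
$a\in\cP_1$ and $b\in\F_q$, and \eqref{eq:invariant} shows that the
orbit of $(y,z)$ meets $U$. If $y=0$, then $zG=z_aG$ for some
$a\in\cP_0$, and $(0,z_a)\in U$. If $z=0$, the orbit contains
$(\lambda(y),0)\in U$. This proves the first assertion.

For any finite set of primes $e\ge e_0$, all but finitely many
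exceptional $d$ are divisible by none of them. The exceptional set
therefore has upper density at most $\prod_e(1-1/e)$, and this product
can be made arbitrarily small.
\end{proof}

\begin{corollary}\label{cor:hamming}
For every prime power $q$ and every $k\ge1$,
\[
 h_q(N_{q,k,m})=k(m-1)
\]
for all $m$ outside a set of density zero. In particular, for every
$q>2$ and $k\ge2$, this equality holds for infinitely many $m$ with
$\gcd(m,q-1)>1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:exact} with $c=q^k-1$ and $d=km$, so that $j=k$.
The multiples of $q-1$ have positive density.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A large index $n/\ord_n(2)$ forces a binary cyclic covering of large
codimension whenever $n$ has a small prime factor. In particular, $h_2$
is unbounded on products of two primes. At every odd length of large
index, two subspaces suffice. For every $q$, the counting bound is
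attained at almost all lengths $(q^d-1)/c$ with $c$ fixed, including
lengths at which no cyclic $\F_q$-linear perfect code exists.

The prime factor $\ell$ enters only through Lemma~\ref{lem:odd}, where
a short odd relation among roots of unity lowers the probability from
$2^{-(1-Q^{-2})d}$ to less than $2^{-d}$. We have no substitute for
this relation at prime lengths. We also do not expect the double
logarithm in our bound to be the true order. Two problems remain.

\paragraph{Question 1.}
Does $h_2(p)\to\infty$ along every sequence of primes with
$\iota(p)\to\infty$?

\paragraph{Question 2.}
Is there $c>0$ such that $h_2(n)\ge c\log\iota(n)$ for all odd
multiples $n$ of $3$?

\end{document}
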